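# Intersecting families far from a star: a semicircle law for weighted diversity, and Babai's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** How large can an intersecting family of k-subsets of [n] be if no point lies in more than a 1/C fraction of its members? For C → ∞ with C = o(k) and C ≤ n/k, we show that the largest possible density is (k/n)^{(κ+o(1))C}, where

$$\kappa=\tfrac12\big(1+\sqrt{1-\alpha^2}\big),\qquad C=(n/k)^\alpha .$$

This gives the exponent of the maximum C-weighted diversity and of the largest regular intersecting family. It also shows that projective planes are far from extremal when α is bounded away from 0. The same method gives the sharp exponent in Babai's problem on symmetric intersecting families for all √n ≪ k ≪ n outside the window k ≍ √(n log n), where a transition occurs.

## 1. Introduction

Let $\mathcal F\subseteq\binom{[n]}k$ be intersecting, with maximum degree $\Delta(\mathcal F)$. Throughout,

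$$p=k/n,\qquad \Lambda=\ln(n/k).$$

We always have $\Delta(\mathcal F)\ge p|\mathcal F|$, with equality exactly when $\mathcal F$ is *regular*. The family is *symmetric* if its automorphism group is transitive on $[n]$. Symmetric families are regular.

The Erdős–Ko–Rado theorem says that stars are the largest intersecting families. We study three increasingly strong ways of excluding families that resemble stars.

### Previous results

**Small maximum degree.** Let $m(n,k,C)$ be the largest size of an intersecting family with $\Delta(\mathcal F)\le|\mathcal F|/C$. Its study goes back to Frankl [4] and Füredi [7]. Magnan, Palmer and Wood [11] introduced the closely related *$C$-weighted diversity*

$$d_C(\mathcal F)=|\mathcal F|-C\Delta(\mathcal F).$$

For fixed $k$ and large $n$ they determined its maximum for $C<7/3$. For larger fixed $C$ their bounds give $n^{k-(1+o_{C\to\infty}(1))C}$, attained by families built on projective planes.

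Exact results with $n$ linear in $k$ are known for $1<C<3/2$ (Frankl and Wang [6]) and for $C=1$, $n\ge\max(4k,6000)$ (Zhang [14]). Junta approximation [1] and spread approximation [10] also apply when $k$ grows. They reduce the problem to an intersecting family of small sets, where projective planes are again the benchmark.

**Regular families.** Ihringer and Kupavskii [8] began the systematic study of the maximum size $\mathrm{reg}(n,k)$ of a regular intersecting family. For $k=o(n)$, the best upper bound I know of is $e^{-cn/k}\binom nk$. It is due to Kupavskii and Zakharov [10], for $n$ at least a large multiple of $k\log k$.

**Symmetric families.** In the 1970s Babai asked for the maximum size $s(n,k)$ of a symmetric intersecting family. Ellis, Kalai and Narayanan [2] proved

$$s(n,k)\le\exp\Big(-\frac{c(n-2k)\ln n}{k\ln(n/k)}\Big)\binom nk .$$

Density bounds of the form $e^{-cn/k}$ also come from [10] and from Keller, Lifshitz and Marcus [9]. For $k=n^\gamma$ with $1/2<\gamma<1$, these upper bounds and the construction in [2] differ by a factor of order $\ln^2n$ in the exponent.

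### New results

Asymptotic statements refer to arbitrary sequences of parameters satisfying the stated conditions. Put

$$\kappa(\alpha)=\frac{1+\sqrt{1-\alpha^2}}2 .$$

**Theorem 1.** Suppose $C\to\infty$, $k/C\to\infty$ and $C\le n/k$. Let $\alpha=\ln C/\Lambda$. Then

$$m(n,k,C)=\binom nk\,p^{(\kappa(\alpha)+o(1))C}.$$

If $C\le n/k-1$, the same formula holds for the maximum of $d_C(\mathcal F)$ over intersecting families.

The restrictions are close to necessary, since $m(n,k,C)=0$ when $C>\min(k,n/k)$. Projective planes give the constant 1 in place of $\kappa(\alpha)$.

**Theorem 2.** If $\sqrt n\ll k\ll n$, then

$$\mathrm{reg}(n,k)=\binom nk\,p^{(1/2+o(1))\,n/k}.$$

**Theorem 3.** Let $\sqrt n\ll k\ll n$ and $K=k^2/(n\Lambda)$. Write $s(n,k)=\binom nk\,p^{\,\xi n/k}$.

- **(a)** If $K\to\infty$, then $\xi=(1+o(1))\ln K$.
- **(b)** If $K\to0$, then $\xi=\frac12+o(1)$. If $K$ is bounded, then $\xi=\Theta(1)$.

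For example, if $k=n^\gamma$ with $1/2<\gamma<1$, then

$$s(n,k)=\binom nk\exp\big(-(1+o(1))(1-\gamma)(2\gamma-1)\,n^{1-\gamma}\ln^2n\big).$$

In all three theorems, $n/k$ may tend to infinity arbitrarily slowly.

### Method

We couple two random members of the family so that each lies inside one of two disjoint random sets, apart from a small exceptional part. The coupling is close to independent in a hypercontractive sense. We can therefore charge each possible intersection to entropy without losing a constant factor.

Sequential couplings controlled by entropy go back to Marton. The use of disjoint random sets is familiar from the spread method [10]. Besides standard probability and entropy inequalities, we use only two outside theorems, both stated in Section 5.

## 2. The coupling

Let $\mu_p$ be the law of the random set containing each point independently with probability $p$. Let $D(\cdot\|\cdot)$ denote relative entropy. Define

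$$G(a,b)=a\ln(a/b)-a+b,$$

so that $D(P\|Q)=\sum_xG(P(x),Q(x))$. The function $G$ is convex in $a$, with derivative $\ln(a/b)$. Taylor's theorem and $\ln x\le x-1$ give

$$\frac{(a-b)^2}{2\max(a,b)}\le G(a,b)\le\frac{(a-b)^2}b. \tag{1}$$

**Lemma 4.** Let $\mathcal F\ne\emptyset$ be intersecting, let $p\le1/2$, and put $L=\ln\big(2\binom nk/|\mathcal F|\big)$. There is a probability measure $\nu$ on $2^{[n]}$ with intersecting support, invariant under $\mathrm{Aut}(\mathcal F)$, such that $\nu\le e^L\mu_p$ pointwise and

$$\nu(\{x:i\in x\})\le(1+4/\sqrt k)\,\Delta(\mathcal F)/|\mathcal F|\quad\text{for all }i.$$

*Proof.* Sample $j\sim\mathrm{Bin}(n,p)$ conditioned on $j\ge k$. This event has probability at least $1/2$, since the integer mean $k$ is a median. Take a uniform member of $\mathcal F$ and add $j-k$ uniformly random new points. Let $\nu$ be the resulting law.

Starting from a uniform $k$-set would instead give $\mu_p$ conditioned on size at least $k$. Hence $\nu\le e^L\mu_p$. A given point is added with probability at most $\mathbb E(j-k)/(n-k)\le2\sqrt k/(n-k)\le4p/\sqrt k$. Finally, $p\le\Delta(\mathcal F)/|\mathcal F|$. ∎

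Fix $u$ with $p<u\le1/10$. Put $r=u/(1-u)$ and $\theta=5u$. Let $\chi$ equal $1$ on $[0,u]$ and $-r$ on $(u,1]$. Then $\int\chi=0$ and $\int\chi^2=r$.

Let $(U_i,U_i')$, $i\in[n]$, be independent pairs with density $1-\chi(x)\chi(y)$ on $[0,1]^2$. Each of $U$ and $U'$ is uniform on $[0,1]^n$. The sets

$$W=\{i:U_i\le u\},\qquad W'=\{i:U_i'\le u\}$$

are almost surely **disjoint**.

**Lemma 5.** For measurable $\varphi,\varphi':[0,1]^n\to[0,1]$,

$$\mathbb E\,\varphi(U)\varphi'(U')\le(\mathbb E\varphi\cdot\mathbb E\varphi')^{1-\theta}.$$

*Proof.* Let $q=1/(1-\theta)$. It suffices to prove $\mathbb E\varphi(U)\varphi'(U')\le\|\varphi\|_q\|\varphi'\|_q$ for all nonnegative functions. As usual for hypercontractive inequalities, this follows from the case $n=1$ by integrating out one coordinate at a time.

Let $n=1$. Averaging each function over $[0,u]$ and over $(u,1]$ preserves the left side and does not increase the norms. After scaling, we may assume $\varphi=1+s\chi$ and $\varphi'=1+s'\chi$ with $s,s'\ge-1$. The left side is then $1-ss'r^2$. Both norms are at least 1, so we may assume $s>0>s'$.

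Jensen's inequality gives

$$\ln\|\varphi\|_q\ge\theta\,\mathbb E\varphi\ln\varphi=\theta\,\mathbb EG(\varphi,1)\ge\theta u\,G(1+s,1),$$

and likewise for $\varphi'$. By (1),

$$\ln(\|\varphi\|_q\|\varphi'\|_q)\ge\frac{\theta u}2\Big(\frac{s^2}{1+s}+s'^2\Big)\ge\frac{\theta u}4\,s|s'|\ge r^2s|s'|.$$

For the middle inequality use $s|s'|\le s^2+s'^2$ if $s\le1$, and $s|s'|\le s$ if $s>1$. The last inequality holds because $(1-u)^{-2}\le5/4$. Exponentiating finishes the proof. ∎

By averaging, the lemma remains true if each function also depends on its own independent randomness.

Given $\nu$ from Lemma 4, build a set $X$ from $U$ one coordinate at a time. Let $z_i$ be the conditional $\nu$-probability that $i$ is present, given the choices already made. Put $i\in X$ if $U_i\le z_i$. Build $X'$ from $U'$ in the same way. Both sets have law $\nu$, so $X\cap X'\ne\emptyset$ almost surely.

Define

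$$T=X\setminus W,\qquad T'=X'\setminus W',\qquad h_i=(z_i-u)_+,\qquad l_i=\min(z_i,u).$$

Since $U_i$ is independent of $z_i$, we have $\mathbb P(i\in T)=\mathbb Eh_i$. The chain rule and the convexity of $G$ give

$$L\ge D(\nu\|\mu_p)\ge\sum_i\mathbb EG(z_i,p)\ge\mathbb E|T|\,\ln\frac up+\sum_i\mathbb EG(l_i,p). \tag{2}$$

## 3. The upper bounds in Theorems 1, 2 and 3(b)

Let $\mathcal F\ne\emptyset$ be intersecting with $\Delta(\mathcal F)\le|\mathcal F|/C$. We prove

$$L\ge(\kappa(\alpha)-o(1))\,C\Lambda. \tag{3}$$

This bounds $m(n,k,C)$. It also bounds $d_C$, because $d_C(\mathcal F)>0$ forces the degree condition and $d_C(\mathcal F)\le|\mathcal F|$. Taking $C=n/k$ gives the upper bounds on $\mathrm{reg}(n,k)$ and $s(n,k)$ in Theorems 2 and 3(b).

Passing to a subsequence, assume $\alpha\to\alpha_0\in[0,1]$ and $L=O(C\Lambda)$. By Lemma 4, all marginals of $\nu$ are at most $\rho=(1+4/\sqrt k)/C$. Take $u=(\ln C)^{-2}$. Then

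$$\ln(u/p)=(1-o(1))\Lambda,\qquad \rho^{-\theta}=1+o(1).$$

For a threshold $\zeta\in[p,u]$ to be chosen, set

$$a_i=\mathbb P(i\in T),\qquad c_i=\mathbb P(i\in X,\ \zeta<U_i\le u)=\mathbb E(l_i-\zeta)_+ .$$

Then $a_i+c_i\le\rho$. Convexity gives $G(l,p)\ge(l-\zeta)_+\ln(\zeta/p)$, so (2) yields

$$L\ge\ln\frac up\sum_ia_i+\ln\frac\zeta p\sum_ic_i. \tag{4}$$

Let $P_i=\mathbb P(i\in X\cap X')$, so that $\sum_iP_i\ge1$. Since $W\cap W'=\emptyset$, every point of $X\cap X'$ lies in $T\cup T'$. Also $\mathbb P(U_i'\le\zeta\mid U)\le(1+r)\zeta$. Lemma 5 therefore gives

$$P_i\le2(1+r)\zeta a_i+(a_i^2)^{1-\theta}+2(a_ic_i)^{1-\theta}.$$

For $x,y\in[0,1]$ we have $(xy)^{1-\theta}\le\rho^{-4\theta}\big(xy+\rho^2(x+y)\big)$. To see this, consider separately the cases $xy\ge\rho^4$ and $xy<\rho^4$. Hence, uniformly in $i$,

$$P_i\le(1+o(1))\big(a_i^2+2a_ic_i+2\zeta a_i+4\rho^2(a_i+c_i)\big). \tag{5}$$

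**Case $\alpha_0<1$.** Take $\zeta=\rho/\ln C$, so that $\ln(\zeta/p)=(1-\alpha_0+o(1))\Lambda$. By (4), $\sum(a_i+c_i)=O(C)$. Summing (5) gives

$$\sum_i(a_i^2+2a_ic_i)\ge1-o(1).$$

Write $\kappa=\kappa(\alpha_0)$. Since $4\kappa(1-\kappa)=\alpha_0^2$, every real $b$ satisfies

$$1-\alpha_0b-\kappa(1-b^2)=\big(b\sqrt\kappa-\sqrt{1-\kappa}\big)^2\ge0. \tag{6}$$

Substituting $b=c_i/(a_i+c_i)$ gives

$$\kappa(a_i^2+2a_ic_i)\le(a_i+c_i)\big(a_i+(1-\alpha_0)c_i\big)\le\rho\big(a_i+(1-\alpha_0)c_i\big).$$

Summing and using (4), we get $\kappa-o(1)\le(1+o(1))\rho L/\Lambda$. This is (3).

**Case $\alpha_0=1$.** Fix $\varepsilon>0$ and take $\zeta=(1+\varepsilon)\rho\ge(1+\varepsilon)p$. Now $\Lambda\sim\ln C$, so (4) gives $\sum a_i=O(C)$ and $\sum c_i=O_\varepsilon(C\ln C)$.

If $a_i<\rho^3$, then (5) gives $P_i\le(2+o(1))\zeta a_i+O(\rho^2)(a_i+c_i)$. If $a_i\ge\rho^3$, then Lemma 5 gives

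$$P_i\le2\,\mathbb P(i\in T,\ i\in X')\le2(a_i\rho)^{1-\theta}\le(2+o(1))\rho a_i .$$

Summing over $i$, we obtain $1\le(2+2\varepsilon+o(1))\rho\sum a_i+o(1)$. Since $\varepsilon$ is arbitrary, (4) gives (3) with $\kappa(1)=1/2$. ∎

## 4. The upper bound in Theorem 3(a)

Let $\mathcal F$ be symmetric and intersecting, and let $K\to\infty$. Put $\lambda=(\ln K)/p$. Suppose for a contradiction that, along a subsequence,

$$L\le(1-3\varepsilon)\lambda\Lambda$$

for some fixed $\varepsilon>0$. We will find two disjoint sets in the support of $\nu$.

Take $u=\Lambda^{-2}$ and $\pi=p/u$, so $\pi\to0$. Since $K=np^2/\Lambda$, we have $\ln n=\ln K+2\Lambda+\ln\Lambda$. Therefore

$$n^\theta=K^{o(1)},\qquad \ln n\le K^{o(1)}\Lambda. \tag{7}$$

By (2), $\mathbb E|T|\le\lambda$.

**Step 1: $T'\cap W$ is small.** Let $R=\frac12\sqrt{u/p}\ge1$. The random variable $R^{|T|}\sqrt{\mu_p(X)/\nu(X)}$ is a product of one factor for each coordinate. Given the past, the $i$-th factor has expectation at most

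$$\sqrt{z_ip}+\sqrt{(1-z_i)(1-p)}\le1\qquad\text{if }z_i\le u,$$

and at most

$$R\sqrt{z_ip}+\sqrt{1-z_i}\le\frac{z_i}2+1-\frac{z_i}2=1\qquad\text{if }z_i>u.$$

As $\nu\le e^L\mu_p$, it follows that $\mathbb ER^{|T|}\le e^{L/2}$. Since $\ln R=(\frac12-o(1))\Lambda$, Markov's inequality gives $|T|\le(1-2\varepsilon)\lambda$ with probability $1-o(1)$. The same holds for $T'$.

Given $U'$, each point of $T'$ lies in $W$ independently with probability $r\sim u$. Since $u\lambda\to\infty$, with probability $1-o(1)$ we have

$$|T'\cap W|\le s:=(1-\varepsilon)u\lambda. \tag{8}$$

**Step 2: the entropy of $Y=X\cap W$ given $(W,T)$.** Label each point according to whether it lies in $Y$, in $W\setminus Y$, in $T$, or in none of these. Given the earlier labels, the label of $i$ has distribution

$$(l_i,\ u-l_i,\ h_i,\ 1-u-h_i).$$

Let $Q$ be the product measure on labels with marginals $(p,\ u-p,\ 1/n,\ 1-u-1/n)$. By (1) and the definition of $G$,

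- $G(u-l_i,u-p)\le2(l_i-p)^2/u\le4G(l_i,p)$,
- $G(h_i,1/n)\le h_i\ln n+1/n$,
- $G(1-u-h_i,\,1-u-1/n)\le2h_i+2/n$.

By the chain rule and (2), the relative entropy of the labels with respect to $Q$ is at most $5L+\lambda(\ln n+2)+3$. By (7), this is at most $K^{o(1)}\Lambda/p$.

Under $Q$, the law of $Y$ given $(W,T)$ is $\mu_\pi$ on the subsets of $W$. For $i\in W$, define

$$y_i=\mathbb P(i\in Y\mid W,T,Y\cap[i-1]),\qquad \delta_i=\mathbb E\big[D(\mathrm{Ber}(y_i)\,\|\,\mathrm{Ber}(\pi))\ \big|\ W,T\big].$$

Put $\delta_i=0$ for $i\notin W$. Then $\sum_i\delta_i$ is the relative entropy of the conditional law of $Y$ with respect to $\mu_\pi$. Applying the chain rule again,

$$\mathbb E\sum_i\delta_i\le K^{o(1)}\Lambda/p. \tag{9}$$

**Step 3: a fractional cover of the unavoidable sets.** Fix $(W,T)$. Call $S\subseteq W$ *unavoidable* if $\mathbb P(Y\cap S=\emptyset\mid W,T)=0$.

By the chain rule and convexity, the conditional law of $Y\cap S$ has relative entropy at most $\sum_{i\in S}\delta_i$ with respect to $\mu_\pi$ on $S$. If $S$ is unavoidable, this law omits an event of $\mu_\pi$-measure $(1-\pi)^{|S|}$. Hence

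$$\sum_{i\in S}\delta_i\ge-\ln\big(1-(1-\pi)^{|S|}\big)\ge(1-\pi)^{|S|}.$$

Put $\psi_i=1$ for $i\in T$, and $\psi_i=\min\{1,(1-\pi)^{-s}\delta_i\}$ otherwise. We have shown:

> (∗) If (8) holds and $\sum_{i\in T'}\psi_i<1$, then $T\cap T'=\emptyset$ and $T'\cap W$ is not unavoidable.

Since $(1-\pi)^{-s}=K^{1-\varepsilon+o(1)}$, (9) gives $\mathbb E\sum_i\psi_i\le K^{1-\varepsilon+o(1)}\Lambda/p$.

**Step 4: symmetry.** Steps 1–3 hold for any orders in which the coordinates of $X$ and $X'$ are generated, and the two orders need not agree. Choose $\sigma,\sigma'\in\mathrm{Aut}(\mathcal F)$ uniformly, independently of each other and of $(U,U')$. Use the order $\sigma(1),\dots,\sigma(n)$ to define $X$ and $\psi$, and the order given by $\sigma'$ to define $X'$.

The measure $\nu$ is invariant and the group is transitive. So neither $\mathbb E\psi_i$ nor $\mathbb P(i\in T')$ depends on $i$. Moreover, $\psi_i$ is a function of $(U,\sigma)$, and $T'$ is a function of $(U',\sigma')$. Lemma 5 and (7) give

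$$\mathbb E\sum_{i\in T'}\psi_i\le n\Big(\frac{K^{1-\varepsilon+o(1)}\Lambda}{pn}\cdot\frac\lambda n\Big)^{1-\theta}=n^\theta\big(K^{-\varepsilon+o(1)}\big)^{1-\theta}=o(1).$$

By (∗), with probability $1-o(1)$ we have $T\cap T'=\emptyset$, and there is a set $Z\subseteq W\setminus T'$ with $Z\cup T\in\operatorname{supp}\nu$. Exchanging the two copies, with probability $1-o(1)$ there is also a set $Z'\subseteq W'\setminus T$ with $Z'\cup T'\in\operatorname{supp}\nu$.

Since $W\cap W'=\emptyset$, the sets $Z\cup T$ and $Z'\cup T'$ are disjoint. This is a contradiction. ∎

## 5. Constructions

We use two published results.

**Wilson's theorem [13].** For fixed $d\ge3$ and all sufficiently large $M\equiv1\pmod{d(d-1)}$, there is a Steiner system $S(2,d,M)$. This is a family of $d$-subsets (blocks) of an $M$-set that covers each pair exactly once.

**The Pippenger–Spencer theorem [12].** Fix $d$. Suppose a sequence of $d$-uniform hypergraphs has all degrees $(1+o(1))\Gamma$ and all pair-degrees $o(\Gamma)$, where $\Gamma\to\infty$. Then the edges can be partitioned into $(1+o(1))\Gamma$ matchings.

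We also need a simple estimate. Assume the hypotheses of Theorem 1, and let $j\le N$ with $j=O(C)$ and $N=O(C^2)$. Then $j=o(k)$, $N=o(n)$ and $pN=O(C)$. Therefore

$$\frac{\binom{n-N}{k-j}}{\binom nk}\ge\Big(\frac{k-j}n\Big)^j\Big(1-\frac k{n-N}\Big)^N\ge p^je^{-O(C)}. \tag{10}$$

### 5.1 Regular families: the lower bound in Theorem 2

The basic sets below follow the cyclic pattern of Frankl, Ota and Tokushige [5], which develops a construction of Erdős and Lovász [3].

Fix $\varepsilon>0$. Let $t=\lceil(1+\varepsilon)/(2p)\rceil$, and let $M$ be the least odd integer with $M\ge(1+\varepsilon)/(\varepsilon p)$. Identify $J=\mathbb Z_M\times\mathbb Z_t$ with a subset of $[n]$ of size $N=Mt$.

A *basic set* consists of a full row $\{v\}\times\mathbb Z_t$ and one point from each of the next $(M-1)/2$ rows in cyclic order. Any two basic sets intersect. Their common size $j_0=t+(M-1)/2$ satisfies

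$$\frac1{2t}\le\frac{j_0}N\le\frac1M+\frac1{2t}\le p.$$

The density of basic sets among the $j_0$-subsets of $J$ is at least

$$t^{(M-1)/2}(2et)^{-j_0}\ge p^te^{-O(1/p)}.$$

By averaging, for each $i\ge j_0$ at least this fraction of the $i$-subsets of $J$ contain a basic set.

Let $j=\lfloor pN\rfloor\ge j_0$. For $i\in\{j,j+1\}$, let $\mathcal X_i$ consist of the $k$-sets that contain a basic set and have exactly $i$ points in $J$. Using $\binom Ni\ge(N/i)^i$ and (10) with $C=1/p$, we get

$$|\mathcal X_i|\ge\binom nkp^te^{-O(1/p)}\ge e^{k\Lambda/2}\gg n^4 .$$

It remains to balance the degrees exactly. The group $\mathbb Z_M\times\mathbb Z_t\times\mathbb Z_{n-N}$, of order $g\le n^2$, acts transitively on $J$ and on $[n]\setminus J$. It preserves each $\mathcal X_i$. Every orbit size divides $g$, so we can combine orbits of equal size into invariant *bundles* of exactly $g$ sets. Fewer than $g^2$ sets are left over in each $\mathcal X_i$.

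Let $w=\lfloor(\min_i|\mathcal X_i|-g^2)/(gn)\rfloor$. Take $w((j+1)n-Nk)$ bundles from $\mathcal X_j$ and $w(Nk-jn)$ bundles from $\mathcal X_{j+1}$. Their union is intersecting and invariant, and its members have on average exactly $pN$ points in $J$. It is therefore regular.

Its size is $wgn\ge\min_i|\mathcal X_i|-2n^4$. Letting $\varepsilon\to0$ proves Theorem 2. ∎

### 5.2 The lower bound in Theorem 1

Pass to a subsequence on which $\alpha\to\alpha_0$ and $Cp\to\beta\in[0,1]$.

If $\beta=1$, then $\alpha_0=1$ and $k^2/n\to\infty$, so the regular family of Theorem 2 has the required size. If also $C\le n/k-1$, it satisfies $d_C(\mathcal F)=(1-Cp)|\mathcal F|\ge p|\mathcal F|$, which suffices.

Now let $\beta<1$. Fix $\varepsilon>0$ with $(1+\varepsilon)\beta<1$, a number $b\in(0,1)$ and an integer $d\ge3$. Put

$$f=\frac{1-b}{1+b},\qquad\tau=\frac{1-f}2=\frac b{1+b}.$$

Take a Steiner system $S(2,d,M)$ with $M\sim(1+\varepsilon)dC/(1-b)$. Each vertex lies in $R=(M-1)/(d-1)$ blocks.

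**A partial design and an orientation.** Independently *keep* each block with probability $f$. Orient each pair that lies in a discarded block uniformly and independently. Let $O(v)$ be the out-neighbourhood of $v$. Let $H_v$ be the hypergraph on $O(v)$ formed by the kept blocks inside $O(v)$.

With probability $1-o(1)$, the following hold uniformly:

1. Every vertex $v$ lies in $(1+o(1))fR$ kept blocks, and $|O(v)|\sim\tau M$.
2. Every vertex of every $H_v$ has degree $(1+o(1))\Gamma$, where $\Gamma=f\tau^{d-1}R$.
3. Every block lies inside $O(v)$ for $(1+o(1))\tau^dM$ vertices $v$.

Indeed, if $v\notin B$, then the blocks joining $v$ to the points of $B$ are distinct from each other and from $B$. This gives the stated expectations. For property 2, we count for each pair $v\ne y$ the kept blocks $B\ni y$ with $B\setminus\{y\}\subseteq O(v)$.

Each of these $O(M^2)$ counts is a sum of $O(M)$ indicators whose dependency graph has degree at most $d^2$. Split each sum into boundedly many sums of independent indicators and apply Hoeffding's inequality. Fix an outcome satisfying 1–3.

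**Random matchings.** For each $v$, retain each edge of $H_v$ independently with probability $\eta=(\ln M)^2/M$. By Chernoff's inequality, with probability $1-o(1)$ all degrees are $(1+o(1))\eta\Gamma$. Condition on this event.

Pair-degrees are at most 1, so the retained edges can be partitioned into $(1+o(1))\eta\Gamma$ matchings. Choose one of them, $\mathcal M_v$, uniformly. Each vertex of $O(v)$ is left uncovered with probability $o(1)$. By Markov's inequality, with probability $1-o(1)$ only $o(M)$ vertices are uncovered. Condition on this event too.

The conditioning increases probabilities by a factor of at most $1+o(1)$. With $m=\tau M/d$, we therefore always have $|\mathcal M_v|\sim m$, and

$$\mathbb P(B\in\mathcal M_v)\le\frac{1+o(1)}\Gamma,\qquad\mathbb P(y\text{ is uncovered})=o(1),\qquad\mathbb P(\mathcal M_v=\mathcal M)\le2\eta^{|\mathcal M|}. \tag{11}$$

**A random $k$-set.** Identify the kept *blocks* with the *points* of a set $J\subseteq[n]$ of size $N=O(C^2)$. Choose a uniform vertex $v$. Let $A\subseteq J$ consist of:

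- all kept blocks through $v$;
- the blocks of $\mathcal M_v$;
- one uniformly random kept block through each uncovered vertex of $O(v)$.

Any two possible sets $A,A'$, arising from vertices $v,v'$, intersect. This is clear if $v=v'$ or if the block through $v$ and $v'$ is kept. Otherwise we may assume $v'\in O(v)$. Then $A$ contains a kept block through $v'$, and that block belongs to $A'$.

We always have $|A|\sim t+m$, where $t=fR$. By properties 1 and 3 and by (11), every $B\in J$ satisfies

$$\mathbb P(B\in A)\le\frac dM+\frac{\tau^d}\Gamma+o\Big(\frac1M\Big)\le(1+o(1))\frac dM\Big(1+\frac\tau f\Big)=\frac{1+o(1)}{(1+\varepsilon)C}. \tag{12}$$

Since $\mathcal M_v\subseteq A$, every possible value $A_0$ satisfies

$$\mathbb P(A=A_0)\le2^{|A_0|+1}\eta^{(1-o(1))m}=p^{\alpha m+o(C)}.$$

Complete $A$ to a $k$-set $X$ by adding a uniform $(k-|A|)$-subset of $[n]\setminus J$. Points outside $J$ have marginals at most $k/(n-N)\sim p$, so they obey the bound (12) as well. By (10),

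$$w:=\frac1{\max_x\mathbb P(X=x)}\ge\binom nk\,p^{\,t+(1-\alpha)m+o(C)} .$$

**Rounding.** Put each $k$-set $x$ into $\mathcal F$ independently with probability $w\,\mathbb P(X=x)$. The resulting family is intersecting. Since $w\ge e^{k\Lambda/2}\gg C\ln n$, Chernoff's inequality gives an outcome with

$$|\mathcal F|\sim w,\qquad\Delta(\mathcal F)\le\frac w{(1+\varepsilon/2)C}.$$

Thus $\Delta(\mathcal F)\le|\mathcal F|/C$ and $d_C(\mathcal F)=\Omega(w)$. Finally,

$$t+(1-\alpha)m\le(1+\varepsilon+o(1))\,\frac d{d-1}\cdot\frac{1-\alpha_0b}{1-b^2}\,C .$$

By (6), the infimum of $(1-\alpha_0b)/(1-b^2)$ over $b\in(0,1)$ is $\kappa(\alpha_0)$. Choose $b$ near the optimum, $d$ large and $\varepsilon$ small. This proves Theorem 1. ∎

### 5.3 The lower bounds in Theorem 3

We work on $\mathbb Z_n$ and adapt the construction by runs from [2]. Note that $k=K\Lambda/p$. Fix $\varepsilon\in(0,1/2)$.

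**(a)** Let $\ell_0=\lceil\ln K/((1-\varepsilon)p)\rceil$, $g=\lceil1/p\rceil$ and $\ell=\ell_0+g$. Then $\ell\sim\ell_0$ and $\ell=o(k)$. Let $\mathcal F$ consist of the $k$-sets that contain some interval of length $\ell$ and meet every interval of length $\ell$. This family is intersecting and invariant under rotation.

Consider the intervals of length $\ell_0$ starting at the multiples of $g$ in $[0,n)$. There are at most $k+1$ of them, and every interval of length $\ell$ contains one.

Fix an interval $I$ of length $\ell$, and let $Y$ have law $\mu_{(1-\varepsilon)p}$ on $\mathbb Z_n\setminus I$. The set $I\cup Y$ misses each of the shorter intervals with probability at most $1/K$. By Harris's inequality, it meets all of them with probability at least

$$(1-1/K)^{k+1}\ge e^{-2k/K}.$$

This event is increasing, and $\mathbb P(|Y|>k-\ell)\le e^{-\Omega(k)}$. So for a uniform $(k-\ell)$-subset of $\mathbb Z_n\setminus I$, the event has probability at least $e^{-3k/K}=p^{3/p}$. Therefore

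$$|\mathcal F|\Big/\binom nk\ge(p/2)^\ell\,p^{3/p}=p^{(1+o(1))\ln K/((1-\varepsilon)p)}.$$

Letting $\varepsilon\to0$ completes the proof of (a).

**(b)** Let $g=\lceil(1+\varepsilon)/(2p)\rceil$, $h=\lceil\varepsilon g\rceil$ and $t=g+h$, so $t=o(k)$. Let $\mathcal F$ consist of the $k$-sets that, for some $i$, contain $[i,i+t)$ and meet $[j,j+t)$ for every $j$ with $i\le j\le i+n/2$.

This family is invariant under rotation. It is intersecting because, of any two starting points, one is at most $n/2$ steps ahead of the other.

Let $m=\lceil n/(2g)\rceil\le k/(1+\varepsilon)+1$. Every interval $[j,j+t)$ with $0\le j\le n/2$ contains one of the disjoint windows $[ag,ag+h)$, $1\le a\le m$. We therefore obtain a member of $\mathcal F$ by taking $[0,t)$, one point from each window with $a\ge2$, and any $k-t-m+1$ points from the last third of the cycle. Hence

$$|\mathcal F|\ge h^{m-1}\binom{\lfloor n/3\rfloor}{k-t-m+1}\ge\Big(\frac\varepsilon{4p}\Big)^{k-t}\ge\binom nk\,p^te^{-O_\varepsilon(k)},$$

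where the last step uses $\binom nk\le(e/p)^k$. Thus $\xi\le(1+\varepsilon)^2/2+O_\varepsilon(K)+o(1)$. Section 3 gives $\xi\ge\frac12-o(1)$, and (b) follows. ∎

## 6. What remains open

Our theorems determine exponents, so they do not settle the exact questions for small fixed $C$. One such question is the conjecture of [11] that the projective plane of order 3 is extremal for $7/3\le C<13/4$. Two asymptotic questions also remain: the constant in Theorem 3 when $K$ tends to a positive finite limit, and the exponent of $m(n,k,C)$ when $C$ is proportional to $k$.
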